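# A short proof of the Manita–Shcherbakov hydrodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manita and Shcherbakov proved that the empirical tail function of $N$ random walks with rollback synchronization converges to the solution of a transport–logistic equation or of the KPP equation, depending on the drift. We give a short, self-contained proof of both cases at once, including existence and uniqueness of the weak solution. The empirical tail satisfies the integral form of the lattice equation up to an average of $N$ orthogonal martingales, each bounded by $1$. Monotonicity of tails makes this error uniformly small in time, and Gronwall's lemma finishes the proof. No tightness argument is needed. The convergence holds in a stronger topology than before, with a rate.

## 1. The theorem

Consider $N\ge2$ particles $x_1,\dots,x_N$ on $\mathbb Z$. Each jumps one step to the right at rate $\alpha$ and one step to the left at rate $\beta$. In addition, for each ordered pair $(i,j)$, the position $x_i$ is replaced by $\min(x_i,x_j)$ at rate $\mu_N/N$. Fix $\mu\ge0$ and let $\mu_N=\mu N^{-a}$, in one of two regimes:

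- **(i)** $\alpha\ne\beta$. Put $a=1$, $\lambda=\alpha-\beta$, $\gamma=0$.
- **(ii)** $\alpha=\beta>0$. Put $a=2$, $\lambda=0$, $\gamma=\alpha$.

Let $H$ be the set of *tails*: nonincreasing right-continuous functions on $\mathbb R$ with limits $1$ at $-\infty$ and $0$ at $+\infty$. The rescaled empirical tail is

$$U_N(t,x)=\frac1N\sum_{i=1}^N\eta_i(t,x),\qquad \eta_i(t,x)=\mathbf 1\{x_i(N^at)\ge\lfloor Nx\rfloor\}.$$

We write $v(t)$ for $v(t,\cdot)$, so that $U_N(t)\in H$. The limit equation is

$$u_t=\gamma u_{xx}-\lambda u_x+\mu(u^2-u),\qquad u(0)=\psi. \tag{1}$$

A *weak solution* on $[0,T]\times\mathbb R$ is a bounded measurable $v$ such that

$$\int_0^T\!\!\int\big[v\,(f_t+\gamma f_{xx}+\lambda f_x-\mu f)+\mu v^2f\big]\,dx\,dt+\int\psi(x)f(0,x)\,dx=0 \tag{2}$$

for all smooth compactly supported $f$ on $[0,T]\times\mathbb R$ with $f(T)=0$. (In [1, Definition 2.1] the sign of the reaction term is misprinted. Formula (2) is what integration by parts gives from the equations stated there.)

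Let $\mathcal S$ be the Schwartz space and $\mathcal S'$ its dual, with the strong topology. We use the norm

$$\|g\|=\int|g(x)|\,\frac{dx}{\pi(1+x^2)}.$$

It is the $L^1$ norm of a probability measure, and it is at most $\int|g|\,dx$.

**Theorem.** *Let $\psi\in H$ and $T>0$. Suppose that the initial configurations satisfy*

$$\frac1N\sum_{k\in\mathbb Z}U_N(0,k/N)f(k/N)\longrightarrow\int\psi f\,dx\qquad\text{for all }f\in\mathcal S. \tag{3}$$

*Then the following hold in both regimes.*

**(A)** *Equation (1) has a weak solution $u$, unique up to null sets. It can be chosen so that $u(t)\in H$ for all $t\ge0$ and $t\mapsto u(t)$ is $\|\cdot\|$-continuous.*

**(B)** $\ \mathbb E\sup_{t\le T}\|U_N(t)-u(t)\|\to0$.

**(C)** *The law of $U_N$ on the Skorokhod space $D([0,T],\mathcal S')$ converges weakly to the point mass at $u$.*

Parts (A) and (C) contain the main theorem of Manita and Shcherbakov [1, Theorem 2.1]. Part (B) is stronger than (C).

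## 2. Previous proofs and what is new

The only proof of this theorem known to me is the original one [1]. It establishes tightness through the criteria of Mitoma and Aldous. It then extracts limit points in a non-metrizable space, and identifies them by mollifying the nonlinear term. For the well-posedness of (1) it relies on work of Oleinik and Kruzhkov.

The simplest argument I know for a closely related model is that of Groisman, Jonckheere and Martínez [2], for Brownian particles. It has three parts:

1. a decorrelation bound from clans of ancestors, whose proof is referred to [3];
2. a perturbed KPP equation for the mean, controlled by the parabolic maximum principle;
3. Aldous's criterion, for convergence of paths.

That result assumes uniform convergence of the initial distribution functions, and it involves neither a lattice scaling nor regime (i). Baryshnikov and Stolyar [4] prove a mean-field limit when the free motion is a fixed compound Poisson process. See [5, Section 2.1] for a recent overview.

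The general scheme used here is classical. Integral equation (5) below is the one behind McKean's representation [6]. Combining a martingale bound with Gronwall's lemma goes back to Kurtz [7], and semigroup versions appear in [8, 9]. In such versions the error is a stochastic convolution rather than a martingale, so bounding it uniformly in time takes extra work. For example, [9] uses rough paths and self-normalized processes. As in [1, 2], we use the fact that the interaction acts quadratically on tails.

What is new is the treatment of this error in Lemma 3, which rests on two observations.

- Written particle by particle, the error is an average of orthogonal martingales bounded by $1$, **whatever the jump rates**. So no quadratic variation or genealogy has to be computed, and both scalings are covered together.
- The error is a **difference of two tails**, so the semigroup barely moves it in a short time. Doob's inequality, applied at finitely many terminal times, therefore controls it at all times.

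This one lemma replaces the tightness, mollification and decorrelation arguments. Beyond basic calculus and measure theory, the proof uses only Dynkin's formula, Doob's $L^2$ inequality, the law of large numbers, the central limit theorem, Banach's fixed point theorem and Gronwall's lemma. It occupies Sections 3–5.

## 3. The integral equation

Constants $C,K$ depend only on $\alpha,\beta,\mu,T$. Let $Z^N_t$ be $1/N$ times the displacement of a single free walker in time $N^at$. It has mean $\lambda t$ and variance $(\alpha+\beta)N^{a-2}t$. Let $Z_t=\lambda t+\sqrt{2\gamma}\,B_t$, where $B$ is a standard Brownian motion. Then

$$\mathbb E(Z^N_t)^2\le Ct,\qquad \mathbb EZ_t^2\le Ct\qquad(t\le T). \tag{4}$$

For bounded Borel functions, define the semigroup $P_tg(x)=e^{-\mu t}\,\mathbb E\,g(x-Z_t)$ and the map

$$\Phi v(t)=P_t\psi+\mu\int_0^tP_{t-s}\big[v(s)^2\big]\,ds. \tag{5}$$

Define $P^N_t$ and $\Phi_N$ in the same way, with $Z^N$ and $U_N(0)$ in place of $Z$ and $\psi$.

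Squares, translates and mixtures of tails are tails, and

$$e^{-\mu t}+\mu\int_0^te^{-\mu(t-s)}ds=1. \tag{6}$$

Hence *if $v(s)\in H$ for all $s$, then $\Phi v(t)$ and $\Phi_Nv(t)$ belong to $H$.*

For real random variables $X,Y$ put

$$W(X,Y)=\int|\mathbb P(X>x)-\mathbb P(Y>x)|\,dx\ \le\ \mathbb E|X-Y|,$$

and let $\rho_N=\sup_{t\le T}W(Z^N_t,Z_t)$.

**Lemma 1.** *For $t\le T$, bounded $g$ and $h\in H$:*

- (a) $\|P_tg\|\le K\|g\|$;
- (b) $\|P_th-h\|\le C\sqrt t$ *and* $\|P^N_th-h\|\le C\sqrt t$;
- (c) $\|P^N_th-P_th\|\le e^{-\mu t}\rho_N$;
- (d) $\rho_N\to0$.

*Proof.* The inequality $1+y^2\le2(1+z^2)(1+(y+z)^2)$ gives $\|g(\cdot-z)\|\le2(1+z^2)\|g\|$. With (4), this proves (a).

If $h$ is the tail of a probability measure $\nu$, then $\mathbb E\,h(x-X)=\int\mathbb P(X>x-y)\,\nu(dy)$. Therefore

$$\|\mathbb E\,h(\cdot-X)-\mathbb E\,h(\cdot-Y)\|\le W(X,Y).$$

This gives (c). Taking $Y=0$, and using (4) and $1-e^{-\mu t}\le\mu t$, gives (b).

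For fixed $t$, $Z^N_t\to Z_t$ in law, by the law of large numbers in regime (i) and the central limit theorem in regime (ii). By Chebyshev's inequality the integrand in $W(Z^N_t,Z_t)$ is at most $\min(1,C/x^2)$, so $W(Z^N_t,Z_t)\to0$. These functions of $t$ are equicontinuous, by (4) and stationarity of increments. Hence the convergence is uniform, which is (d). ∎

If $|v|,|w|\le b$, then pointwise

$$|\Phi v(t)-\Phi w(t)|\le2b\mu\int_0^tP_{t-s}|v(s)-w(s)|\,ds. \tag{7}$$

By Lemma 1(a), it follows that for $t\le T$

$$\|\Phi v(t)-\Phi w(t)\|\le2b\mu K\int_0^t\|v(s)-w(s)\|\,ds. \tag{8}$$

**Lemma 2.** *A bounded Borel function $v$ is a weak solution of (1) if and only if $v=\Phi v$ almost everywhere on $[0,T]\times\mathbb R$.*

*Proof.* Let $\mathcal T$ be the set of smooth functions on $[0,T]\times\mathbb R$ that, with all their derivatives, decrease rapidly in $x$ uniformly in $t$. Using smooth cutoffs $\chi(x/n)$, we see that it is equivalent to require (2) for all $f\in\mathcal T$ with $f(T)=0$. These $f$ correspond bijectively to the functions $g\in\mathcal T$ through Duhamel's formula:

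$$g=-(f_t+\gamma f_{xx}+\lambda f_x-\mu f),\qquad f(s,x)=\int_s^Te^{-\mu(t-s)}\,\mathbb E\,g(t,x+Z_{t-s})\,dt.$$

Indeed, after Fourier transformation in $x$, the second formula is the unique solution of the scalar equation $\partial_t\hat f=(\gamma\theta^2-i\lambda\theta+\mu)\hat f-\hat g$ with $\hat f(T)=0$.

Substitute both formulas into (2). By Fubini's theorem its left side becomes $\int_0^T\!\int(\Phi v-v)\,g\,dx\,dt$. Since $g\in\mathcal T$ is arbitrary, the lemma follows. ∎

## 4. The particle system is almost a fixed point

**Lemma 3.** *For every initial configuration, $R=U_N-\Phi_NU_N$ satisfies*

$$\mathbb E\sup_{s\le T}\|R(s)\|\le CN^{-1/4}.$$

*Proof.* **Step 1: martingales.** We have $P^N_t=e^{t(A_N-\mu)}$, where $A_N$ is the bounded operator

$$A_Ng(x)=N^a\big[\alpha g(x-1/N)+\beta g(x+1/N)-(\alpha+\beta)g(x)\big].$$

A free step of particle $i$ translates $\eta_i$ by $\pm1/N$. An interaction $(i,j)$, which has rate $\mu/N$ in rescaled time, replaces $\eta_i$ by $\eta_i\eta_j$. So the generator $L$ of the time-rescaled chain satisfies

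$$L\eta_i=A_N\eta_i+\frac\mu N\sum_{j=1}^N(\eta_i\eta_j-\eta_i)=(A_N-\mu)\eta_i+\mu\,\eta_iU_N.$$

Fix $t\le T$ and $x\in\mathbb R$, and let $F=(P^N_{t-s}\eta_i)(x)$. This is a function of $s\in[0,t]$ and of the configuration, and

$$(\partial_s+L)F=\mu P^N_{t-s}[\eta_iU_N](x).$$

The jump rates, $F$ and $\partial_sF$ are bounded. By Dynkin's formula,

$$M_i(s)=P^N_{t-s}[\eta_i(s)](x)-\Big(P^N_t[\eta_i(0)](x)+\mu\int_0^sP^N_{t-r}[\eta_i(r)U_N(r)](x)\,dr\Big)$$

is a martingale on $[0,t]$, starting at $0$. The first term lies in $[0,1]$, and by (6) so does the term in parentheses. Thus $|M_i|\le1$.

Each $M_i$ has finite variation and jumps only when particle $i$ jumps. Two particles never jump simultaneously, so for $i\ne j$ the product rule has no jump term:

$$M_iM_j=\int M_i(r-)\,dM_j(r)+\int M_j(r-)\,dM_i(r).$$

The right side is a martingale, so $\mathbb E\,M_i(t)M_j(t)=0$. Hence the average $\bar M=\frac1N\sum_iM_i$ satisfies $\mathbb E\,\bar M(t)^2\le1/N$.

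By the semigroup property, $\bar M(s)=P^N_{t-s}[R(s)](x)$. Doob's inequality therefore gives

$$\mathbb E\sup_{s\le t}\big|P^N_{t-s}[R(s)](x)\big|^2\le 4/N.$$

Put $G_t=\sup_{s\le t}\|P^N_{t-s}R(s)\|$. Integrating in $x$ and using Jensen's inequality, we obtain

$$\mathbb E\,G_t^2\le4/N. \tag{9}$$

**Step 2: removing the semigroup.** Since $R(s)$ is a difference of two tails, Lemma 1(b) gives the pathwise bound

$$\|R(s)\|\le G_t+C\sqrt{t-s}\qquad(s\le t\le T).$$

For each $s$, take $t$ to be the first of the points $kT/m$, $1\le k\le m$, with $t\ge s$. By (9),

$$\mathbb E\sup_{s\le T}\|R(s)\|\le\Big(\sum_{k=1}^m\mathbb E\,G_{kT/m}^2\Big)^{1/2}+C\sqrt{T/m}\le2\sqrt{m/N}+C\sqrt{T/m}.$$

Choose $m=\lceil\sqrt N\,\rceil$. ∎

## 5. Proof of the theorem

**(A)** Fix $c>2\mu$. Consider the Borel functions $v$ on $[0,\infty)\times\mathbb R$ with $v(t)\in H$ for all $t$, with the metric $\sup_{t,x}e^{-ct}|v-w|$. This space is complete, since uniform limits of tails are tails. The map $\Phi$ sends it into itself, and by (7) it contracts distances by the factor $2\mu/c$. Let $u$ be the fixed point.

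By Lemma 2, $u$ is a weak solution. Any other weak solution $v$ satisfies $v=\Phi v$ a.e., so (8) and Gronwall's lemma give $v=u$ a.e. Finally, for $s\le t\le T$,

$$u(t)=P_{t-s}u(s)+\mu\int_s^tP_{t-r}[u(r)^2]\,dr,$$

so Lemma 1(b) gives $\|u(t)-u(s)\|\le C\sqrt{t-s}$.

**(B)** Write

$$U_N-u=R+(\Phi_NU_N-\Phi U_N)+(\Phi U_N-\Phi u).$$

By Lemma 1(a), (c) and identity (6), the middle term has norm at most $\rho_N+K\|U_N(0)-\psi\|$ at every time $t\le T$. Bound the last term by (8) with $b=1$. Gronwall's lemma, applied to each path, gives

$$\sup_{t\le T}\|U_N(t)-u(t)\|\le e^{2\mu KT}\Big(\sup_{t\le T}\|R(t)\|+\rho_N+K\|U_N(0)-\psi\|\Big). \tag{10}$$

By Lemmas 3 and 1(d), it remains to check that $\|U_N(0)-\psi\|\to0$.

The sum in (3) differs from $\int U_N(0)f\,dx$ by at most $N^{-1}\int|f'|\,dx$. Take for $f$ a smooth probability density supported in $(x,x+\varepsilon)$, and then one supported in $(x-\varepsilon,x)$. Monotonicity gives

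$$\psi(x+\varepsilon)\le\liminf_NU_N(0,x)\le\limsup_NU_N(0,x)\le\psi(x-\varepsilon).$$

So $U_N(0)\to\psi$ at every continuity point of $\psi$, and dominated convergence proves (B).

**(C)** The strong topology of $\mathcal S'$ is generated by the seminorms $p_J(g)=\sup_{f\in J}|\langle g,f\rangle|$, with $J\subset\mathcal S$ bounded. The topology of $D([0,T],\mathcal S')$ is generated by the corresponding Skorokhod pseudometrics. Let $\mathcal X$ be the separable Banach space $L^1(dx/\pi(1+x^2))$. For $g\in\mathcal X$,

$$p_J(g)\le\Big(\pi\sup_{f\in J}\sup_x(1+x^2)|f(x)|\Big)\|g\|,$$

and the constant is finite. So the inclusion $D([0,T],\mathcal X)\to D([0,T],\mathcal S')$ is continuous. By (B), $U_N\to u$ in probability in the first space. The continuous mapping theorem gives (C). ∎

## 6. Complements

Nothing in this section is needed for the theorem.

### Rates

**Corollary.** *For every $\psi\in H$ and every initial configuration,*

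$$\mathbb E\sup_{t\le T}\|U_N(t)-u(t)\|\le C\big(N^{-1/4}+\|U_N(0)-\psi\|\big),$$

$$\sup_{t\le T}\mathbb E\|U_N(t)-u(t)\|\le C\big(N^{-1/2}+\|U_N(0)-\psi\|\big).$$

*Proof.* In regime (i), $\rho_N\le\sup_{t\le T}\mathbb E|Z^N_t-\lambda t|\le\sqrt{(\alpha+\beta)T/N}$.

In regime (ii) we use the mean central limit theorem [10]. It states that if $Y_1,\dots,Y_n$ are i.i.d., centered and nondegenerate, and $Y$ is a centered Gaussian with the variance of their sum, then

$$W(Y_1+\dots+Y_n,\,Y)\le\mathbb E|Y_1|^3/\mathbb EY_1^2.$$

Apply this to the increments of $Z^N$ over $n$ intervals of length $t/n$. As $n\to\infty$ the ratio tends to the jump size $1/N$, so $\rho_N\le1/N$.

The first bound now follows from (10) and Lemma 3. For the second, (9) gives $\mathbb E\|R(t)\|\le2N^{-1/2}$. Take expectations before applying Gronwall's lemma in the proof of (B). ∎

Since $C$ does not depend on the initial configuration, both bounds extend to random initial data by conditioning, with $\mathbb E\|U_N(0)-\psi\|$ on the right. I do not claim that the exponent $1/4$ is optimal.

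### Fixed $N$

For completeness, here is a proof of the other theorem of [1], its Theorem 2.2. The idea of collapsing all particles to one site is already in [1] and [4]. Working in continuous time avoids the embedded chain used in [1].

**Proposition.** *Let $\mu_N>0$ and $\alpha+\beta>0$. The chain $y_i=x_i-\min_jx_j$ is ergodic, and it converges to its stationary law exponentially fast in total variation, uniformly in the initial law.*

*Proof.* Attach a Poisson clock to each free step and to each ordered pair. Let $p>0$ be the probability that the only rings in the time interval $(0,1]$ are those of the pairs

$$(1,2),\dots,(1,N),(2,1),\dots,(N,1),$$

in this order. On this event $y(1)=0$, whatever the initial state. So the time-one kernel $Q_1$ contracts the $\ell^1$ distance between probability laws by the factor $1-p$, and it has a unique fixed law $\nu_*$. Since $\nu_*Q_t$ is also fixed by $Q_1$, the law $\nu_*$ is stationary. For every initial law $\nu$,

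$$\|\nu Q_t-\nu_*\|_{\ell^1}\le2(1-p)^{\lfloor t\rfloor}.$$

The chain is irreducible, because every state can be reached from $0$ by free steps. ∎

## References

1. A. Manita, V. Shcherbakov, *Asymptotic analysis of a particle system with mean-field interaction*, Markov Process. Related Fields 11 (2005), 489–518. arXiv:math/0408372.
2. P. Groisman, M. Jonckheere, J. Martínez, *F-KPP scaling limit and selection principle for a Brunet–Derrida type particle system*. arXiv:1904.00082.
3. A. Asselah, P. A. Ferrari, P. Groisman, *Quasistationary distributions and Fleming–Viot processes in finite spaces*, J. Appl. Probab. 48 (2011), 322–332.
4. Y. Baryshnikov, A. Stolyar, *A large-scale particle system with independent jumps and distributed synchronization*. arXiv:2311.17052.
5. M. Jonckheere, S. Shneer, *A distributional equation approach to front propagation*. arXiv:2604.16956.
6. H. P. McKean, *Application of Brownian motion to the equation of Kolmogorov–Petrovskii–Piskunov*, Comm. Pure Appl. Math. 28 (1975), 323–331.
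7. T. G. Kurtz, *Solutions of ordinary differential equations as limits of pure jump Markov processes*, J. Appl. Probab. 7 (1970), 49–58.
8. P. Kotelenez, *Law of large numbers and central limit theorem for linear chemical reactions with diffusion*, Ann. Probab. 14 (1986), 173–193.
9. F. Bechtold, F. Coppini, *A law of large numbers for interacting diffusions via a mild formulation*. arXiv:2005.05624.
10. L. Goldstein, *Bounds on the constant in the mean central limit theorem*, Ann. Probab. 38 (2010), 1672–1689. arXiv:0906.5145.
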